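\documentclass[12pt]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\hreg}{\mathfrak{h}_{\mathrm{reg}}^*}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\Rep}{\mathcal{M}_{\mathrm{fd}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wts}{\mathrm{wts}}
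\newcommand{\fd}{\mathrm{fd}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sfS}{\mathsf{S}}

\numberwithin{equation}{section}

\title[Coordinate MR equations from the Hopf link]{Coordinate Macdonald-Ruijsenaars equations\\ from the Hopf link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the dual coordinate and the coordinate Macdonald-Ruijsenaars (MR) equations of De Clercq, Reshetikhin and Stokman for the Etingof-Varchenko universal multipoint weighted trace function.

We first replace Verma modules by finite dimensional irreducible modules. The coordinate MR equations then come from computing one partial quantum trace in two ways, and the dual equations follow by exchanging the two components of a Hopf link. A comparison of coefficients carries both systems over to Verma modules. No previously known equation for trace functions is used.
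\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Fix $0<q<1$, a complex semisimple Lie algebra $\g$ and a Cartan subalgebra $\hh$, and write $U_q=U_q(\g)$. Etingof and Varchenko \cite{EV00} proved that normalised weighted traces of quantum vertex operators satisfy Macdonald-Ruijsenaars (MR) equations in the geometric parameter and dual MR equations in the spectral parameter. From these they deduced a symmetry exchanging the two parameters. For $k$-point trace functions, De Clercq, Reshetikhin and Stokman \cite[Thms. 1.1 \& 1.2]{DRS2} extended each of the two systems to $k+1$ systems, the (dual) coordinate MR equations. They enlarge the graphical calculus of \cite{DRS1} by a dynamical twist functor and derive dual equations for certain spin components. These are then brought into final form using eigenvalue equations for fusion operators and a transposition formula for dynamical $R$-matrices. The non-dual equations are obtained from the Etingof-Varchenko symmetry, so they also depend on the computation of radial parts in \cite[\S 2]{EV00}. In this paper we prove both theorems without any of these ingredients.

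The proof goes as follows. Let $L_\mu$ be a finite dimensional irreducible module. An intertwiner $\Phi: L_\mu\to L_\mu\otimes V$, with $V=V_1\otimes\cdots\otimes V_k$, can be closed to a ring around a second strand colored by a module $N$. This gives intertwiners $\Theta_N^\Phi: N\to N\otimes V$ that are natural in $N$. For $N=L_\zeta$, the expectation value of $\Theta_N^\Phi$ is a weighted trace of $\Phi$. Now take $N=L_\zeta\otimes W^*$ and close the strand $W^*$, passing under $V_1,\ldots,V_i$ and over $V_{i+1},\ldots,V_k$. If we decompose $L_\zeta\otimes W^*$ into irreducibles, we get the $i^{\mathrm{th}}$ coordinate MR operator. If instead we slide the new loop along the ring, we get a central element acting on an intermediate module of $\Phi$, hence a scalar. This proves the coordinate MR equations. Closing the strand $L_\zeta$ as well produces a Hopf link, and exchanging its components gives the dual equations. Finally, difference equations with rational coefficients pass from traces over $L_\mu$ to traces over Verma modules. The pictures only serve as a guide; each step will be written as an identity of linear maps.

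Several of the ideas are taken from earlier work. The Hopf link interpretation of weighted traces over finite dimensional modules, and of their symmetry, is due to Etingof and Kirillov \cite{EK96} in the context of Macdonald polynomials. The central elements are those of Drinfeld \cite{Dr} and Reshetikhin \cite{Re}. Their relation to MR operators goes back to \cite{EK94}, and letting them act on intermediate modules is the idea behind the coordinate equations in \cite{DRS2}. Tensor products are decomposed by vertex operators in the proof of the dual MR equations in \cite[\S 3]{EV00}, see also \cite[\S 6]{Ko}. Traces over $L_\mu$ and over Verma modules are compared in \cite{EV02} by means of a generalised Weyl character formula, which we will not need. What we add is the realisation of the coordinate MR operators as partial quantum traces (Proposition \ref{prop decompose}) and the resulting route to the two theorems.

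We now formulate the results. Let $M_\mu$ be the Verma module of highest weight $\mu$ and $\hreg$ the set of regular weights (see Subsection \ref{sub vertex}). For $\mu\in\hreg$ and a vector $v$ of weight $\nu$ in a finite dimensional module $V$, let $\Phi_\mu^v: M_\mu\to M_{\mu-\nu}\otimes V$ be the intertwiner whose {\it expectation value} $\langle\Phi_\mu^v\rangle$, i.e., whose matrix coefficient between the highest weight vectors, is $v$. For a tuple $S=(V_1,\ldots,V_k)$ of finite dimensional modules and $v_j\in V_j[\nu_j]$, the $k$-point {\it quantum vertex operator} is the composition
\begin{equation}\label{kpoint}
\Phi_\mu^{v_1\otimes\cdots\otimes v_k}:=\Phi_{\mu_1}^{v_1}\cdots\Phi_{\mu_k}^{v_k},\qquad\mu_j:=\mu-\nu_{j+1}-\cdots-\nu_k.
\end{equation}
We extend this notation linearly to weight vectors $v\in V_S:=V_1\otimes\cdots\otimes V_k$. Put $S^*:=(V_k^*,\ldots,V_1^*)$, and identify $V_{S^*}$ with the dual module of $V_S$ in the obvious way. The dynamical fusion operator, the dynamical $R$-matrices and the operator $\QQ_{V^*}(\mu)$ are defined by
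\begin{gather}
j_S(\mu)v:=\langle\Phi_\mu^v\rangle,\notag\\
R_{UV}(\mu):=Pj_{(V,U)}(\mu)^{-1}P\,\cR_{UV}\,j_{(U,V)}(\mu),\qquad R_{UV}^{21}(\mu):=PR_{VU}(\mu)P,\label{Rdef}\\
\bigl(\QQ_{V^*}(\mu)f\bigr)(v):=e_V\bigl(j_{(V^*,V)}(\mu)(f\otimes v)\bigr).\label{Qdef}
\end{gather}
Here $P$ is the flip, $\cR$ the universal $R$-matrix and $e_V: V^*\otimes V\to\CC$ the evaluation map. With $h_{(\cdots)}$ denoting the total weight in the listed tensor factors, set
\[
\YY_\mu:=\QQ_{V_k^*}(\mu)\otimes\QQ_{V_{k-1}^*}(\mu+h_{(V_k^*)})\otimes\cdots\otimes\QQ_{V_1^*}(\mu+h_{(V_k^*,\ldots,V_2^*)}),
\]
and let $\XX_\mu$ be its inverse on $V_{S^*}[0]$. The normalised weighted trace functions are
\begin{equation}\label{Fdef}
\begin{split}
\TT_S^v(\lambda,\mu)&:=\delta(q^{2\lambda+2\rho})\,j_S(-\lambda-2\rho)^{-1}\Tr_{M_\mu}\bigl(\Phi_\mu^v\,q^{2\lambda+2\rho}\bigr)\qquad(v\in V_S[0]),\\
\FF_S(\lambda,\mu)&:=\sum_b\TT_S^b(\lambda,\mu)\otimes\XX_\mu b^*\in V_S[0]\otimes V_{S^*}[0].
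\end{split}
\end{equation}
Here $\delta(q^\xi):=q^{\langle\xi,\rho\rangle}\prod_{\alpha>0}(1-q^{-\langle\xi,\alpha\rangle})$, the sum is over a basis of $V_S[0]$ consisting of tensor products of weight vectors, and $\{b^*\}$ is the dual basis. As in \cite{DRS2} we take $\lambda,\mu\in\hreg$, with $\Re(\lambda)$ so deep in the negative Weyl chamber that the traces under consideration converge absolutely (cf. \cite{ES}).

For a finite dimensional module $W$ and $0\leq i\leq k$, define operators on $W^*\otimes V_S$ by
\[
K_j(\zeta):=
\begin{cases}
R^{21}_{W^*V_j}(\zeta+h_{(W^*,V_1,\ldots,V_j)})^{-1}&\text{ if }1\leq j\leq i,\\
R_{W^*V_j}(\zeta+h_{(W^*,V_1,\ldots,V_j)})&\text{ if }i<j\leq k,
\end{cases}
\]
and define a difference operator on $V_S[0]$-valued functions by
\begin{equation}\label{Ldef}
\bigl(\cL_{W,i}^Sg\bigr)(\zeta):=\sum_{\sigma\in\wts(W)}\Tr_{W^*[-\sigma]}\bigl(K_k(\zeta)\cdots K_1(\zeta)\bigr)\,g(\zeta-\sigma).
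\end{equation}
Both families of operators in \cite[\S 1]{DRS2} are instances of \eqref{Ldef}. The {\it dual coordinate MR operator} $\mathbb{L}_{W,i}^{\vee,S}$ is $\cL_{W,k-i}^{S^*}$ acting in the variable $\mu$. The {\it coordinate MR operator} $\mathbb{L}_{W,i}^S$ is $\cL_{W,i}^S$ acting in the variable $\zeta=-\lambda-2\rho$. Write $\chi_W(q^\xi):=\Tr_W(q^\xi)$.

\begin{theorem}[Dual coordinate MR equations]\label{thm dual}
For all $S$, $W$ and $0\leq i\leq k$,
\begin{equation}\label{dualMR}
\bigl(\id\otimes\mathbb{L}_{W,i}^{\vee,S}\bigr)\FF_S(\lambda,\cdot)=\bigl(\mathbb{D}_{\lambda,W,i}^{\vee,S}\otimes\id\bigr)\FF_S(\lambda,\cdot),
\end{equation}
where $\mathbb{D}_{\lambda,W,i}^{\vee,S}$ equals $\chi_W(q^{-2(\lambda+\xi_{i+1}+\cdots+\xi_k+\rho)})$ on $V_1[\xi_1]\otimes\cdots\otimes V_k[\xi_k]$.
\end{theorem}

\begin{theorem}[Coordinate MR equations]\label{thm coord}
For all $S$, $W$ and $0\leq i\leq k$,
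\begin{equation}\label{MR}
\bigl(\mathbb{L}_{W,i}^S\otimes\id\bigr)\FF_S(\cdot,\mu)=\bigl(\id\otimes\mathbb{D}_{\mu,W,i}^S\bigr)\FF_S(\cdot,\mu),
\end{equation}
where $\mathbb{D}_{\mu,W,i}^S$ equals $\chi_W(q^{2(\mu-\xi_1-\cdots-\xi_i+\rho)})$ on $V_k^*[\xi_k]\otimes\cdots\otimes V_1^*[\xi_1]$.
\end{theorem}

The proofs are completed in Section \ref{Section Verma}. The vectors $\XX_\mu b^*$ form a basis of eigenvectors of $\mathbb{D}_{\mu,W,i}^S$, and comparing their coefficients in \eqref{MR} gives \cite[Cor. 1.3]{DRS2}:

\begin{corollary}
If $v\in V_1[\nu_1]\otimes\cdots\otimes V_k[\nu_k]$ and $\sum_j\nu_j=0$, then
\[
\mathbb{L}_{W,i}^S\TT_S^v(\cdot,\mu)=\chi_W\bigl(q^{2(\mu+\nu_1+\cdots+\nu_i+\rho)}\bigr)\TT_S^v(\cdot,\mu).
\]
\end{corollary}

\noindent
{\bf Contents:} Section \ref{Section prelim} lists the standard facts that we use and specialises quantum vertex operators to dominant weights. In Section \ref{Section fd} we prove both systems of equations for traces over finite dimensional modules. In Section \ref{Section Verma} we pass to Verma modules.

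\vspace{.3cm}
\noindent
{\bf Discussion and outlook:} Each normalising factor in \eqref{Fdef} has a direct meaning in the proof, which is why no gauge transformation is needed at the end. The Weyl denominator is a quantum dimension, $j_S^{-1}$ converts the expectation value of $\Theta_{L_\zeta}^\Phi$ into its parameter as a $k$-point vertex operator, and $\XX_\mu$ is the inverse Gram matrix of a pairing of vertex operators. In \cite[\S 1]{DRS2} the authors ask for a derivation of the coordinate MR equations that avoids the Etingof-Varchenko symmetry. Our proof of Theorem \ref{thm coord} uses no symmetry. For Theorem \ref{thm dual} we need only a finite dimensional version (Proposition \ref{prop symmetry}), which is the cyclicity of a trace. The $q$-KZB equations of \cite{EV00}, which are rederived in \cite{DRS2}, are not treated here.

\vspace{.3cm}
\noindent
{\bf Conventions:} Subscripts indicate the tensor factors on which an operator acts. We omit identity maps, and we omit flips when the factors are identified by their labels. The operator \eqref{Qdef} is the action on $V^*$ of the element $m^{\mathrm{op}}((\id\otimes\sfS^{-1})\mathbb{J}(\mu))$ of \cite{DRS2}, where $\sfS$ is the antipode and $\mathbb{J}$ the universal fusion matrix, because $(Xf)(Yv)=(\sfS^{-1}(Y)Xf)(v)$. Thus $\XX_\mu$ is the operator $\XX_{\mu,S^*}$ of \cite[\S 6.1]{DRS2}.

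\section{Quantum group modules and quantum vertex operators}\label{Section prelim}
In this section we collect the background material. The facts on finite dimensional modules can be found in \cite[Chpts. 5--7]{Ja}, and those on vertex operators at regular weights in \cite[\S 2]{EV99}.

\subsection{Finite dimensional modules and partial quantum traces}
Write $\alpha_s$ for the simple roots, $Q^+$ for the monoid they generate, $\Lambda$ for the weight lattice and $\Lambda^+$ for its dominant cone. We identify $\hh$ with $\hh^*$ by the invariant form $\langle\cdot,\cdot\rangle$. The generators $E_s,F_s,q^h$ of $U_q$ have coproducts
\[
\Delta(E_s)=E_s\otimes q^{\alpha_s}+1\otimes E_s,\qquad\Delta(F_s)=F_s\otimes1+q^{-\alpha_s}\otimes F_s,\qquad\Delta(q^h)=q^h\otimes q^h,
\]
and $\sfS^2(X)=q^{2\rho}Xq^{-2\rho}$, where $\rho$ is half the sum of the positive roots.

The category $\Rep$ of finite dimensional modules with weights in $\Lambda$ is semisimple. Its simple objects are the quotients $L_\mu$ ($\mu\in\Lambda^+$) of $M_\mu=U_q\mathbf{m}_\mu$ by the submodule generated by the singular vectors $F_s^{\langle\mu,\alpha_s^\vee\rangle+1}\mathbf{m}_\mu$. Hence for $\beta\in Q^+$ of height $\mathrm{ht}(\beta)$,
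\begin{equation}\label{stable}
M_\mu[\mu-\beta]\overset{\sim}{\longrightarrow}L_\mu[\mu-\beta]\qquad\text{if }\langle\mu,\alpha_s^\vee\rangle\geq\mathrm{ht}(\beta)\text{ for all }s.
\end{equation}
The characters are given by Weyl's formula. In particular they are Weyl group invariant, and the quantum dimension of $L_\mu$ is
\begin{equation}\label{qdim}
d_\mu:=\Tr_{L_\mu}(q^{2\rho})=\Tr_{L_\mu}(q^{-2\rho})=\delta(q^{-2\mu-2\rho})/\delta(q^{-2\rho})\neq0.
\end{equation}

The maps $c_{M,N}=P\cR_{MN}: M\otimes N\to N\otimes M$ are isomorphisms of modules, natural in $M,N\in\Rep$, and
\begin{equation}\label{hexagon}
\cR_{L\otimes M,N}=\cR_{LN}\cR_{MN},\qquad\cR_{L,M\otimes N}=\cR_{LN}\cR_{LM}.
\end{equation}
On $M[\xi]\otimes N[\eta]$ we have
\begin{equation}\label{triangular}
\cR_{MN}^{-1}=q^{-\langle\xi,\eta\rangle}+(\text{terms that raise the weight in $M$ and lower it in $N$}).
\end{equation}
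The duality of $\Rep$ gives {\it partial quantum traces}. If $A: M\otimes U\to N\otimes U$ and $A': U\otimes M\to U\otimes N$ are intertwiners, then $\Tr_U(q_U^{2\rho}A)$ and $\Tr_U(q_U^{-2\rho}A')$ are intertwiners $M\to N$. The following standard identity says that a loop can be pulled off a strand that it crosses twice on the same side.

\begin{lemma}\label{lem pull}
For $U,V\in\Rep$ and any linear operator $A$ on $U$ we have
\[
\Tr_U\bigl(q_U^{2\rho}\,\cR_{UV}A_U\cR_{UV}^{-1}\bigr)=\Tr_U(q^{2\rho}A)\,\id_V.
\]
\end{lemma}
\begin{proof}
Write $\cR=\sum a\otimes b$, with $b$ acting on $V$. Since $\cR^{-1}=(\sfS\otimes\id)\cR$ and $(\Delta\otimes\id)\cR=\cR_{13}\cR_{23}$, we have $\cR A_U\cR^{-1}=\sum a_{(1)}A\,\sfS(a_{(2)})\otimes b$. Now use the cyclicity of the trace, $\sum\sfS(a_{(2)})q^{2\rho}a_{(1)}=\epsilon(a)q^{2\rho}$ and $(\epsilon\otimes\id)\cR=1$.
\end{proof}

\subsection{Quantum vertex operators at dominant weights}\label{sub vertex}
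The set $\hreg$ consists of the $\mu\in\hh^*$ with $q^{2\langle\mu,\alpha\rangle}\notin q^{\langle\alpha,\alpha\rangle\ZZ}$ for all roots $\alpha$. This is the condition $\langle\mu,\alpha^\vee\rangle\notin\ZZ$ of \cite{DRS2}, read modulo the imaginary periods of the exponential so that it implies irreducibility of $M_\mu$. The set $\hreg$ is dense, and stable under $\mu\mapsto-\mu$ and under translations by $\Lambda$. For $\mu\in\hreg$ and $\nu\in\Lambda$ the expectation value is an isomorphism $\Hom_{U_q}(M_\mu,M_{\mu-\nu}\otimes V)\to V[\nu]$. The operator $j_S(\mu)$ is a product of unipotent two-point fusion operators, so it has determinant one. See \cite[\S\S 2.4--2.5]{EV99}.

By a {\it polynomial} we mean a finite linear combination of the functions $\mu\mapsto q^{\langle\mu,\eta\rangle}$ with $\eta\in\Lambda$. A {\it rational function} is a quotient of polynomials. It has {\it no pole} at $\mu$ if its denominator can be chosen nonzero at $\mu$. We use the same terms for functions of two weights. The functions $q^{\langle\cdot,\eta\rangle}$ are distinct characters of the monoid $\Lambda^+$, so they are linearly independent on it. Hence
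\begin{equation}\label{density}
\text{a polynomial that vanishes on $\mu_0+\Lambda^+$, for some $\mu_0\in\Lambda$, has all coefficients zero.}
\end{equation}
We say that a statement holds for {\it large} $\mu$ if it holds for all $\mu\in\Lambda^+$ whose coordinates $\langle\mu,\alpha_s^\vee\rangle$ exceed a bound depending only on the spin spaces $V,V_j,W$ involved.

The following lemma is well known, cf. \cite{EV99,EV02}. We prove it by the linear algebra argument that \cite[\S 2]{Ko} attributes to Opdam. Identify all Verma modules with the subalgebra $U^-$ generated by the $F_s$.

\begin{lemma}\label{lem descend}
Let $V\in\Rep$ and $v\in V[\nu]$.
\begin{enumerate}
\item The matrix coefficients of $\Phi_\mu^v$ are rational in $\mu$, without poles at regular or large $\mu$.
\item For large $\mu$, the map $\Phi_\mu^v$ descends to an intertwiner $\phi_\mu^v: L_\mu\to L_{\mu-\nu}\otimes V$ with expectation value $v$.
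\item For all $\mu,\mu'\in\Lambda^+$, an intertwiner $L_\mu\to L_{\mu'}\otimes V$ is determined by its expectation value.
\end{enumerate}
\end{lemma}
\begin{proof}
The image of $\mathbf{m}_\mu$ is a finite sum $x=\sum_{\beta\in Q^+}x_\beta$ with $x_\beta\in M_{\mu-\nu}[\mu-\nu-\beta]\otimes V[\nu+\beta]$. The conditions $x_0=\mathbf{m}_{\mu-\nu}\otimes v$ and $\Delta(E_s)x=0$ form a finite linear system with polynomial coefficients. By \eqref{stable}, for large $\mu$ this system is unchanged if $M_{\mu-\nu}$ is replaced by $L_{\mu-\nu}$. In a nonzero solution with $x_0=0$, a nonzero $x_\beta$ of minimal height would be killed by all $E_s\otimes1$. This is impossible if the first tensor factor is irreducible. This proves (3), and shows that the system has full column rank at regular and at large $\mu$.

The system is solvable on the dense set $\hreg$. By Cramer's rule its solution is therefore rational, has no pole where the rank is full, and solves the system there. Since $\Phi_\mu^v(Y\mathbf{m}_\mu)=\Delta(Y)x$ for $Y\in U^-$, we obtain (1). Part (2) follows because every intertwiner from $M_\mu$ to an object of $\Rep$ factors through $L_\mu$.
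\end{proof}

We define $\phi_\mu^v$ for $v\in V_S$ by composition, as in \eqref{kpoint}. By the lemma, $j_S(\mu)^{\pm1}$, $R_{UV}(\mu)^{\pm1}$ and $\YY_\mu$ are rational without poles at regular or large $\mu$, and $\langle\phi_\mu^v\rangle=j_S(\mu)v$. So for large $\mu$, the map $v\mapsto\phi_\mu^v$ is an isomorphism $V_S[0]\to\Hom_{U_q}(L_\mu,L_\mu\otimes V_S)$. Comparing expectation values, the definition \eqref{Rdef} becomes the pair of {\it exchange relations}
\begin{equation}\label{exchange}
c_{U,V}\,\phi_\mu^{u\otimes v}=\phi_\mu^{PR_{UV}(\mu)(u\otimes v)},\qquad
c_{V,U}^{-1}\,\phi_\mu^{u\otimes v}=\phi_\mu^{PR_{UV}^{21}(\mu)^{-1}(u\otimes v)}
\end{equation}
for two-point vertex operators.

\section{Coordinate MR equations for traces over finite dimensional modules}\label{Section fd}
In this section we prove the analogs of Theorems \ref{thm dual} and \ref{thm coord} for the functions
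\begin{equation}\label{tdef}
\begin{split}
t_S^v(\zeta,\mu)&:=d_\zeta\,j_S(\zeta)^{-1}\Tr_{L_\mu}\bigl(\phi_\mu^v\,q^{-2\zeta-2\rho}\bigr)\qquad(v\in V_S[0]),\\
F_S^{\fd}(\zeta,\mu)&:=\sum_bt_S^b(\zeta,\mu)\otimes\XX_\mu b^*
\end{split}
\end{equation}
of two large weights $\zeta$ and $\mu$ (that $\XX_\mu$ exists for large $\mu$ is part of Lemma \ref{lem pairing}). By \eqref{qdim} these are, up to a constant factor, the functions \eqref{Fdef} with $\lambda=-\zeta-2\rho$ and with $M_\mu$ replaced by $L_\mu$. We fix $S$, $W$ and $i$, and write
\[
U:=W^*,\qquad V':=V_1\otimes\cdots\otimes V_i,\qquad V'':=V_{i+1}\otimes\cdots\otimes V_k,\qquad V:=V'\otimes V''=V_S.
\]

\subsection{Weighted trace functions as quantum vertex operators}
\begin{definition}
For $M,N\in\Rep$ and an intertwiner $\Phi: M\to M\otimes V$ we set
\[
\Theta_N^\Phi:=\Tr_M\bigl(q_M^{-2\rho}\,\cR_{MN}^{-1}\,\Phi\,\cR_{NM}^{-1}\bigr): N\to N\otimes V.
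\]
\end{definition}
This is the partial quantum trace of the intertwiner
\[
M\otimes N\xrightarrow{\,c_{N,M}^{-1}\,}N\otimes M\xrightarrow{\ \Phi\ }N\otimes M\otimes V\xrightarrow{\,c_{M,N}^{-1}\,}M\otimes N\otimes V.
\]
Hence $\Theta_N^\Phi$ is an intertwiner, and it is natural in $N$.

\begin{lemma}\label{lem ring}
For large $\zeta,\mu$ and $v\in V[0]$ we have $d_\zeta\,\Theta_{L_\zeta}^{\phi_\mu^v}=\phi_\zeta^{t_S^v(\zeta,\mu)}$.
\end{lemma}
\begin{proof}
Take $M=L_\mu$, $N=L_\zeta$ and $\Phi=\phi_\mu^v$. By \eqref{triangular}, on the highest weight vector of $N$ the operator $\cR_{NM}^{-1}$ acts as $q_M^{-\zeta}$, and so does $\cR_{MN}^{-1}$ modulo lower weights of $N$. Thus $\langle\Theta_N^\Phi\rangle=\Tr_M(\Phi\,q^{-2\zeta-2\rho})$, and the two sides have the same expectation value.
\end{proof}

\subsection{The coordinate MR equations}
Let $B: U\otimes V\to V\otimes U$ be the intertwiner that moves $U$ past $V_1,\ldots,V_k$ in turn, using $c_{V_j,U}^{-1}$ for $j\leq i$ and $c_{U,V_j}$ for $j>i$. By \eqref{hexagon}, and with flips omitted,
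\[
B=\cR_{UV''}\cR_{V'U}^{-1}.
\]
We compute the partial quantum trace of $B\,\Theta_{N\otimes U}^\Phi$ over $U$ in two ways. The first uses only naturality.

\begin{proposition}\label{prop decompose}
Let $\Theta_N: N\to N\otimes V$ be intertwiners that are natural in $N\in\Rep$. Define $g(\zeta)\in V[0]$ for large $\zeta$ by $d_\zeta\Theta_{L_\zeta}=\phi_\zeta^{g(\zeta)}$. Then for large $\zeta$,
\[
d_\zeta\Tr_U\bigl(q_U^{2\rho}\,B\,\Theta_{L_\zeta\otimes U}\bigr)=\phi_\zeta^{(\cL_{W,i}^Sg)(\zeta)}.
\]
\end{proposition}
\begin{proof}
Choose a basis of $U$ consisting of vectors $u_a$ of weight $\tau_a$. By Lemma \ref{lem descend} and semisimplicity, the maps $\iota_a:=\phi_{\zeta+\tau_a}^{u_a}: L_{\zeta+\tau_a}\to L_\zeta\otimes U$ are the inclusions of a direct sum decomposition of $L_\zeta\otimes U$. Let $p_a$ be the corresponding projections, and put $g_a:=g(\zeta+\tau_a)$. By naturality,
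\begin{equation}\label{step1}
\Theta_{L_\zeta\otimes U}=\sum_a\iota_a\,\Theta_{L_{\zeta+\tau_a}}\,p_a=\sum_ad_{\zeta+\tau_a}^{-1}\,\phi_{\zeta+\tau_a}^{u_a\otimes g_a}\,p_a.
\end{equation}

We apply the $k$ crossings of $B$ using \eqref{exchange}. The $j^{\mathrm{th}}$ crossing exchanges the vertex operators for $U$ and $V_j$. Only those for $V_{j-1},\ldots,V_1$ are applied after this pair, and the composition ends in $L_\zeta$. So the source of the pair has highest weight $\zeta+h_{(U,V_1,\ldots,V_j)}$, and the crossing acts on the parameters by $K_j(\zeta)$. Writing $K_k(\zeta)\cdots K_1(\zeta)(u_a\otimes v)=\sum_bu_b\otimes K_{ba}v$, we obtain
\begin{equation}\label{step2}
B\,\phi_{\zeta+\tau_a}^{u_a\otimes g_a}=\sum_b\phi_{\zeta+\tau_a-\tau_b}^{K_{ba}g_a}\,\phi_{\zeta+\tau_a}^{u_b}.
\end{equation}

Finally,
\begin{equation}\label{step3}
\Tr_U\bigl(q_U^{2\rho}\,\phi_{\zeta+\tau_a}^{u_b}\,p_a\bigr)=\delta_{ab}\,\frac{d_{\zeta+\tau_a}}{d_\zeta}.
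\end{equation}
Indeed, the left hand side is an intertwiner $L_\zeta\to L_{\zeta+\tau_a-\tau_b}$. It vanishes if $\tau_a\neq\tau_b$. Otherwise it is a scalar $z$, and
\[
z\,d_\zeta=\Tr_{L_\zeta\otimes U}(q^{2\rho}\iota_bp_a)=\Tr_{L_{\zeta+\tau_a}}(q^{2\rho}p_a\iota_b)=\delta_{ab}\,d_{\zeta+\tau_a}.
\]
By \eqref{step1}--\eqref{step3}, the left hand side in the proposition equals $\sum_a\phi_\zeta^{K_{aa}g_a}$. By \eqref{Ldef} we have $\sum_aK_{aa}g_a=(\cL_{W,i}^Sg)(\zeta)$.
\end{proof}

The second computation slides the loop colored by $U$ to the $i^{\mathrm{th}}$ intermediate module.

\begin{proposition}\label{prop slide}
Let $\Phi=\Phi'\Phi''$ with intertwiners $\Phi'': M\to L_\nu\otimes V''$ and $\Phi': L_\nu\to M\otimes V'$. Then for all $N\in\Rep$,
\[
\Tr_U\bigl(q_U^{2\rho}\,B\,\Theta_{N\otimes U}^\Phi\bigr)=\chi_W(q^{2\nu+2\rho})\,\Theta_N^\Phi.
\]
\end{proposition}
\begin{proof}
By \eqref{hexagon},
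\[
\Theta_{N\otimes U}^\Phi=\Tr_M\bigl(q_M^{-2\rho}\,\cR_{MN}^{-1}\cR_{MU}^{-1}\,\Phi\,\cR_{UM}^{-1}\cR_{NM}^{-1}\bigr).
\]
Since $q_U^{2\rho}B$ acts neither on $M$ nor on $N$, the left hand side in the proposition is $\Theta_N^{\widetilde{\Phi}}$ with
\[
\widetilde{\Phi}:=\Tr_U\bigl(q_U^{2\rho}\,\cR_{UV''}\cR_{V'U}^{-1}\cR_{MU}^{-1}\,\Phi'\Phi''\,\cR_{UM}^{-1}\bigr).
\]
Write $L=L_\nu$. Naturality of the braiding and \eqref{hexagon} give
\[
\cR_{V'U}^{-1}\cR_{MU}^{-1}\,\Phi'=\Phi'\,\cR_{LU}^{-1},\qquad\Phi''\,\cR_{UM}^{-1}=\cR_{UL}^{-1}\cR_{UV''}^{-1}\,\Phi''.
\]
Substituting these formulas and applying Lemma \ref{lem pull}, we get
\[
\widetilde{\Phi}=\Phi'\,\Tr_U\bigl(q_U^{2\rho}\,\cR_{UV''}\cR_{LU}^{-1}\cR_{UL}^{-1}\cR_{UV''}^{-1}\bigr)\,\Phi''=\Phi'\,C\,\Phi'',\qquad
C:=\Tr_U\bigl(q_U^{2\rho}\,\cR_{LU}^{-1}\cR_{UL}^{-1}\bigr).
\]
The operator $C$ on $L$ is the partial quantum trace of $(c_{U,L}c_{L,U})^{-1}$, so it is a scalar. Evaluate it on the lowest weight vector of $L$, whose weight is $w_0\nu$ with $w_0$ the longest Weyl group element. By \eqref{triangular} each $R$-matrix contributes $q_U^{-w_0\nu}$. Hence
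\[
C=\chi_U(q^{2\rho-2w_0\nu})=\chi_U(q^{-2\rho-2\nu})=\chi_W(q^{2\nu+2\rho}).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor fd MR}
Let $v\in V_1[\nu_1]\otimes\cdots\otimes V_k[\nu_k]$ with $\sum_j\nu_j=0$. For large $\zeta$ and $\mu$,
\[
\bigl(\cL_{W,i}^S\,t_S^v(\cdot,\mu)\bigr)(\zeta)=\chi_W\bigl(q^{2(\mu+\nu_1+\cdots+\nu_i+\rho)}\bigr)\,t_S^v(\zeta,\mu).
\]
\end{corollary}
\begin{proof}
We may assume that $v$ is a pure tensor. Then $\Phi=\phi_\mu^v$ factors as in Proposition \ref{prop slide}, with $\nu=\mu+\nu_1+\cdots+\nu_i$. By Lemma \ref{lem ring}, Proposition \ref{prop decompose} applies to $\Theta^\Phi$ with $g=t_S^v(\cdot,\mu)$. Compare the two propositions.
\end{proof}

\subsection{The dual coordinate MR equations}
For intertwiners $\Psi: L_\mu\to L_\mu\otimes V^*$ and $\Phi: L_\mu\to L_\mu\otimes V$, the endomorphism $e_V\Psi\Phi$ of $L_\mu$ is a scalar, which we denote by $(\Psi,\Phi)$. If we expand $\Phi=\sum_x\Phi_x\otimes x$ and $\Psi=\sum_x\Psi_x\otimes x^*$ in dual bases of $V$ and $V^*$, then $(\Psi,\Phi)\,\id=\sum_x\Psi_x\Phi_x$.

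\begin{lemma}\label{lem pairing}
For large $\mu$, $f\in V^*[0]$ and $v\in V[0]$ we have
\[
(\phi_\mu^f,\phi_\mu^v)=(\YY_\mu f)(v).
\]
Moreover, $\YY_\mu$ is invertible on $V^*[0]$.
\end{lemma}
\begin{proof}
Let $f=f_k\otimes\cdots\otimes f_1$ and $v=v_1\otimes\cdots\otimes v_k$ be products of weight vectors, with $v_j\in V_j[\nu_j]$. Then $\phi_\mu^f\phi_\mu^v$ is a $2k$-point vertex operator, and its two middle factors compose to $\phi_{\mu_1}^{f_1\otimes v_1}$, with $\mu_j$ as in \eqref{kpoint}. Now $e_{V_1}\phi_{\mu_1}^{f_1\otimes v_1}$ is an intertwiner between irreducible modules. It is zero unless $f_1$ has weight $-\nu_1$, and then it is multiplication by its expectation value $(\QQ_{V_1^*}(\mu_1)f_1)(v_1)$, see \eqref{Qdef}. Continuing with $e_{V_2},\ldots,e_{V_k}$ we find
\[
(\phi_\mu^f,\phi_\mu^v)=\prod_{j=1}^k\bigl(\QQ_{V_j^*}(\mu_j)f_j\bigr)(v_j)=(\YY_\mu f)(v).
\]
The map $\Psi\mapsto e_V\Psi$ identifies $\Hom_{U_q}(L_\mu,L_\mu\otimes V^*)$ with $\Hom_{U_q}(L_\mu\otimes V,L_\mu)$, and turns $(\cdot,\cdot)$ into composition. This pairing is perfect because $L_\mu\otimes V$ is semisimple, so $\YY_\mu$ is invertible.
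\end{proof}

\begin{remark}
For $\mu\in\hreg$ the module $M_\mu\otimes V$ is a direct sum of irreducible Verma modules. The same proof then gives the invertibility of $\YY_\mu$ that is presupposed in \eqref{Fdef}.
\end{remark}

\begin{proposition}\label{prop symmetry}
For large $\zeta,\mu$, $f\in V^*[0]$ and $v\in V[0]$ we have
\[
(\YY_\zeta f)\bigl(t_S^v(\zeta,\mu)\bigr)=\bigl(\YY_\mu\,t_{S^*}^f(\mu,\zeta)\bigr)(v).
\]
\end{proposition}
\begin{proof}
Put $M=L_\mu$, $N=L_\zeta$, $\Phi=\phi_\mu^v$ and $\Psi=\phi_\zeta^f$. By Lemmas \ref{lem ring} and \ref{lem pairing}, the two sides are
\begin{align*}
d_\zeta\,(\Psi,\Theta_N^\Phi)&=\sum_x\Tr_{M\otimes N}\bigl(q_M^{-2\rho}q_N^{-2\rho}\,\Psi_x\,\cR_{MN}^{-1}\,\Phi_x\,\cR_{NM}^{-1}\bigr),\\
d_\mu\,(\Theta_M^\Psi,\Phi)&=\sum_x\Tr_{M\otimes N}\bigl(q_M^{-2\rho}q_N^{-2\rho}\,\cR_{NM}^{-1}\,\Psi_x\,\cR_{MN}^{-1}\,\Phi_x\bigr).
\end{align*}
They agree by the cyclicity of the trace, since $\cR_{NM}$ commutes with $q_M^{-2\rho}q_N^{-2\rho}$.
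\end{proof}

\begin{corollary}\label{cor fd both}
Put $\lambda=-\zeta-2\rho$. For large $\zeta$ and $\mu$, the equations \eqref{dualMR} and \eqref{MR} hold with $F_S^{\fd}(\zeta,\mu)$ in place of $\FF_S(\lambda,\mu)$.
\end{corollary}
\begin{proof}
The operators $\YY_\mu$ and $\XX_\mu$ preserve the weight in each tensor factor. So \eqref{MR} follows by applying Corollary \ref{cor fd MR} to each term $t_S^b\otimes\XX_\mu b^*$ in \eqref{tdef}.

For \eqref{dualMR}, take $f\in V_k^*[-\xi_k]\otimes\cdots\otimes V_1^*[-\xi_1]$ with $\sum_j\xi_j=0$, and apply the functional $\YY_\zeta f$ to the first tensor factor of $F_S^{\fd}(\zeta,\mu)$. By Proposition \ref{prop symmetry} the result is
\[
\sum_b\bigl(\YY_\mu\,t_{S^*}^f(\mu,\zeta)\bigr)(b)\,\XX_\mu b^*=t_{S^*}^f(\mu,\zeta).
\]
By Corollary \ref{cor fd MR} for $S^*$ and $k-i$, the operator $\mathbb{L}_{W,i}^{\vee,S}=\cL_{W,k-i}^{S^*}$ multiplies this function of $\mu$ by
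\[
\chi_W\bigl(q^{2(\zeta-\xi_k-\cdots-\xi_{i+1}+\rho)}\bigr)=\chi_W\bigl(q^{-2(\lambda+\xi_{i+1}+\cdots+\xi_k+\rho)}\bigr).
\]
The functionals $\YY_\zeta f$ do not depend on $\mu$ and exhaust the dual of $V_1[\xi_1]\otimes\cdots\otimes V_k[\xi_k]$. This proves \eqref{dualMR}.
\end{proof}

\section{The equations for the universal weighted trace function}\label{Section Verma}
In this section we pass from $L_\mu$ to $M_\mu$. The reason this is possible is that each coefficient of a weighted trace involves a single weight space, which by \eqref{stable} is eventually the same for both modules. Write $F_S(\zeta,\mu):=\FF_S(-\zeta-2\rho,\mu)$, and consider a difference operator
\[
(\cD F)(\zeta,\mu)=\sum_{\sigma,\tau\in\Lambda}A_{\sigma\tau}(\zeta,\mu)\,F(\zeta+\sigma,\mu+\tau)\qquad\text{(finite sum)}.
\]
We assume that its coefficients are $\End(V_S[0]\otimes V_{S^*}[0])$-valued rational functions, without poles at pairs of regular weights or at pairs of large weights.

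\begin{proposition}\label{prop transfer}
Suppose that $(\cD F_S^{\fd})(\zeta,\mu)=0$ for large $\zeta$ and $\mu$. Then $\cD F_S$ vanishes at every pair of regular weights at which the traces occurring in it converge absolutely.
\end{proposition}
\begin{proof}
By \eqref{Fdef}, \eqref{qdim} and \eqref{tdef} we have $F_S=GH$ and $\delta(q^{-2\rho})F_S^{\fd}=GH^{\fd}$. Here $G:=\delta(q^{-2\zeta-2\rho})\,j_S(\zeta)^{-1}\otimes\XX_\mu$,
\[
H(\zeta,\mu):=\sum_{\beta\in Q^+}a_\beta(\mu)\,q^{-2\langle\zeta+\rho,\mu-\beta\rangle},\qquad
a_\beta(\mu):=\sum_b\Tr_{M_\mu[\mu-\beta]}(\Phi_\mu^b)\otimes b^*,
\]
and $H^{\fd}$, $a_\beta^{\fd}$ are defined in the same way with $L_\mu$ and $\phi_\mu^b$. By Lemma \ref{lem descend}, $a_\beta$ is rational without poles at regular or large weights. By \eqref{stable} it agrees with $a_\beta^{\fd}$ on a translate of $\Lambda^+$ that depends on $\beta$.

The factor $G$ is rational without poles at the pairs under consideration. Absorbing it into the coefficients of $\cD$, we may assume that $\cD H^{\fd}=0$ at large pairs, and we have to show that $\cD H$ vanishes at a given regular pair. After multiplying $\cD$ by a common denominator that is nonzero at this pair, we may also assume that the coefficients are polynomials, $A_{\sigma\tau}(\zeta,\mu)=\sum_{\gamma\in\Lambda}A_{\sigma\tau\gamma}(\mu)q^{\langle\zeta,\gamma\rangle}$. Then
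\[
(\cD H)(\zeta,\mu)=q^{-2\langle\zeta,\mu\rangle}\sum_{\eta\in\Lambda}c_\eta(\mu)\,q^{\langle\zeta,\eta\rangle},
\]
where $c_\eta$ is the rational function given by the finite sum
\[
c_\eta(\mu)=\sum_{\substack{\sigma,\tau,\gamma,\beta\\ \gamma+2\beta-2\tau=\eta}}q^{-2\langle\sigma+\rho,\mu+\tau-\beta\rangle}A_{\sigma\tau\gamma}(\mu)\,a_\beta(\mu+\tau).
\]
The same formulas hold for $\cD H^{\fd}$, with coefficients $c_\eta^{\fd}$ built from the $a_\beta^{\fd}$.

Fix a large $\mu$. Since $L_\mu$ is finite dimensional, $\sum_\eta c_\eta^{\fd}(\mu)q^{\langle\zeta,\eta\rangle}$ is a polynomial in $\zeta$. It vanishes for large $\zeta$, so $c_\eta^{\fd}(\mu)=0$ for all $\eta$ by \eqref{density}. Now fix $\eta$. Only finitely many $\beta$ occur in $c_\eta$, so $c_\eta=c_\eta^{\fd}=0$ on a translate of $\Lambda^+$. Applying \eqref{density} to the numerator of $c_\eta$ gives $c_\eta=0$.
\end{proof}

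\begin{proof}[Proof of Theorems \ref{thm dual} and \ref{thm coord}]
Both \eqref{dualMR} and \eqref{MR} have the form $\cD F_S=0$. Their coefficients are built from characters and from dynamical $R$-matrices and their inverses, so they satisfy our assumption by Subsection \ref{sub vertex}. By Corollary \ref{cor fd both} we have $\cD F_S^{\fd}=0$ for large $\zeta$ and $\mu$, and Proposition \ref{prop transfer} completes the proof.
\end{proof}

\end{document}
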